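# The Lense-Thirring effect on the perijove of Callisto

Claude

*Autonomous unpublished manuscript*

## Abstract

The possibility of measuring the Lense-Thirring (LT) effect of Jupiter with its Galilean moons is re-examined. The angular shifts of up to tens of arcseconds per century recently proposed for this purpose are Jovicentric drifts in longitude, which an orbital fit absorbs. It is shown analytically that the Earth–Callisto range contains a signature which survives the fit: the LT precession of the perijove makes an 8.3-day harmonic grow by 4.4 cm per year. An explicit estimator of it is constructed which rejects the errors in the initial conditions of Callisto and any slow error in its mean longitude or in the Earth–Jupiter distance. With one 20 cm range per day, the statistical error is 11% after five years and 4% after ten. The same data determine the mass of Ganymede, which would otherwise be the largest source of bias. With no external improvement, the Galilean masses then contribute 7% and the zonal harmonics 8%. The total is 18% in five years and 14% in ten, provided that stated requirements, mainly on the tides and on the orbits of the inner moons, are met. The test needs a transponder at Callisto.

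## 1. Introduction

In general relativity, the angular momentum $\boldsymbol S$ of a body adds a gravitomagnetic part to its field. One consequence is the Lense-Thirring (LT) precession of the node and pericentre of a satellite (Lense & Thirring 1918). The gravitomagnetic field of the Earth was measured to 19% by Gravity Probe B (Everitt et al. 2011). Smaller errors have been reported with laser-ranged satellites (e.g., Ciufolini et al. 2016).

Jupiter has by far the largest spin among the planets, but its gravitomagnetic field is still undetected. A measurement with Juno was proposed by Iorio (2010) and discussed by Helled et al. (2011). In the actual tracking data the signal turned out to be too small to be resolved (Durante et al. 2024).

As for the Galilean moons, Iorio & Lainey (2005) found numerically that fitting the initial conditions leaves LT residuals of at most 20 m over 125 yr. They concluded that a spacecraft or better observations would be needed. Numerical fits of this kind were later used to assess the dynamical model for JUICE (Dirkx et al. 2016). More recently, Iorio (2023, hereafter I23) obtained centennial shifts of up to 20 arcsec in the right ascensions of the moons. He compared them with an astrometric accuracy of 10 milliarcseconds (mas), and identified the satellite masses as the main obstacle to a detection.

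Here, the two results are first reconciled. Then an observable is given which the fit does not absorb, together with an estimator, its variance and an error budget. Ranging to an orbiter is an established way to measure an apsidal rate, having been used for Mercury (Park et al. 2017), and the filter adopted is a form of complex demodulation (Bingham et al. 1967). What appears to be new is the LT test with the range of Callisto, its internal calibration of the mass of Ganymede, and the assessment of its accuracy. All the results are analytical and of first order in the errors.

Section 2 deals with the astrometric signatures, and Section 3 with the signature in range. Sections 4, 5 and 6 treat the Jovian multipoles, the $N$-body perturbations and the remaining biases, respectively. Section 7 collects the errors and states the limits of the analysis.

## 2. The Lense-Thirring signatures in astrometry

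The LT acceleration is

$$\boldsymbol A_{\rm LT}=\chi\,\frac{2GS}{c^2r^3}\left[3(\hat{\boldsymbol k}\cdot\hat{\boldsymbol r})(\hat{\boldsymbol r}\times\boldsymbol v)-\hat{\boldsymbol k}\times\boldsymbol v\right],\tag{1}$$

where $\hat{\boldsymbol k}$ is the spin axis and $\chi$, equal to 1 in general relativity, is the parameter to be measured. A moment of inertia of $0.264\,MR^2$ (Militzer & Hubbard 2023), with $R=71492$ km, gives $S=4.5\times10^{38}\ \mathrm{kg\,m^2\,s^{-1}}$. The value $6.9\times10^{38}$ used in I23 is close to that of a homogeneous sphere.

For small eccentricity $e$ and inclination $I$, the longitudes of the node and of the pericentre precess at the rates

$$\dot\Omega=\chi w,\qquad \dot\varpi=-2\chi w,\qquad w=\frac{2GS}{c^2a^3}.\tag{2}$$

With the mean elements of Lari (2018), $w$ is 57.9, 14.4, 3.55 and 0.651 mas yr$^{-1}$ for Io, Europa, Ganymede and Callisto, labelled $j=1,\dots,4$.

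The radial and along-track displacements $x,y$ from a circular orbit of mean motion $n$ obey

$$\ddot x-2n\dot y-3n^2x=F_x,\qquad \ddot y+2n\dot x=F_y.\tag{3}$$

Equation (1) gives $F_x=\chi wna$ and $F_y=0$. If the initial state is left unchanged, as in I23,

$$x=\frac{\chi wa}{n}(1-\cos nt),\qquad y=-2\chi wa\left(t-\frac{\sin nt}{n}\right).\tag{4}$$

For the spin used in I23, the drift $|y|/a$ over a century is 17.8, 4.4, 1.1 and 0.20 arcsec. The figures in I23 are 20, 6, 1.3 and 0.20 arcsec. They agree up to projection factors and the coupling due to the Laplace resonance. Hence they are angles seen from Jupiter. Seen from the Earth, that of Io is at least 1400 times smaller.

Moreover, Equation (3) is also solved by

$$x=-\frac{\chi wa}{3n},\qquad y=0,\tag{5}$$

which differs from Equation (4) only by a change of initial conditions. After a fit, the drift thus reduces to a constant radial offset of 3.0 cm for Io and 1.4 cm for Callisto.

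The precessions of Equation (2) do survive, but the displacements they cause are proportional to $e$ or $I$. For the node of Europa, $aIw=0.38$ m yr$^{-1}$, or 23 m over $\pm62.5$ yr. This accounts for the 20 m found by Iorio & Lainey (2005).

For $N$ independent measurements with Gaussian error $\sigma$, the Fisher information on $\chi$ is the minimum over the initial conditions of $\sum(\text{LT residual}/\sigma)^2$. Over 125 yr it is therefore at most about $N(20\ \mathrm m/\sigma)^2$. Since 10 mas corresponds to at least 28 km, any unbiased estimate has $\sigma_\chi\gtrsim1400/\sqrt N$. Even $10^5$ such measurements leave $\sigma_\chi\gtrsim4$, so a different observable is needed.

## 3. The Lense-Thirring signature in the range of Callisto

The eccentricities of Io and Europa are mostly forced, and their perijoves are locked to the resonance. That of Callisto is free. From now on, unlabelled elements refer to Callisto:

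$$a=1.8831\times10^9\ \mathrm m,\quad e=0.0074,\quad n=137.5\ \mathrm{yr^{-1}},\quad 2w=6.32\times10^{-9}\ \mathrm{yr^{-1}}.\tag{6}$$

Let $D$ be the distance of the Earth from the Jovian barycentre. Let $\ell$ and $\phi$ be the longitude and latitude of the Earth relative to the orbital plane of Callisto, with $|\phi|\lesssim0.07$. In terms of the mean longitude $\lambda$, put $\psi=\lambda-\ell$ and $\mathcal M=\lambda-\varpi$. The orbital radius is $a(1-e\cos\mathcal M)$ and the true longitude is $\lambda+2e\sin\mathcal M$. To first order in $e$ and $a/D$, the range is then

$$\rho=D-a\cos\phi\left[\cos\psi+\frac e2\cos(\psi+\mathcal M)-\frac{3e}2\cos(\psi-\mathcal M)\right]+O\!\left(\frac{a^2}{D}\right).\tag{7}$$

The residuals with respect to a complete numerical model follow by variation:

$$\frac{\delta\rho}{\cos\phi}=p_0+p_1\cos\psi+p_2\cos(\psi+\mathcal M)+a(\delta\lambda-\delta\ell)\sin\psi+\frac{ae}2(2\delta\lambda-\delta\varpi-\delta\ell)\sin(\psi+\mathcal M).\tag{8}$$

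The slowly varying functions $p_0,p_1,p_2$ collect the errors in $D$, $a$, $e$ and $\phi$, the instrumental bias, and the variation of the term in $\psi-\mathcal M=\varpi-\ell$. They need not be known.

If the model omits Equation (1), $\delta\varpi$ contains $-2\chi wt$. The LT signature is then $\chi\,aew\,t\,\sin(\psi+\mathcal M)$. It has a period of about 8.3 d and grows at the rate

$$aew=4.40\ \mathrm{cm\,yr^{-1}}.\tag{9}$$

An error in the mean motion produces a term of the same form, but with a first harmonic $1/e$ times larger. The two can be separated by forming

$$u(t)=\frac{2\,\delta\rho}{\cos\phi}\left[\sin(\psi+\mathcal M)-e\sin\psi\right].\tag{10}$$

When Equation (8) is inserted, only the two squared sines have a non-oscillating part, namely

$$\frac{ae}2(2\delta\lambda-\delta\varpi-\delta\ell)-ae(\delta\lambda-\delta\ell)=\frac{ae}2(\delta\ell-\delta\varpi).\tag{11}$$

The functions $p_0,p_1,p_2$ have dropped out, and so has $\delta\lambda(t)$, whatever its slow time dependence. This removes the errors in the mean motion and in the tidal migration. An error in the initial perijove only adds a constant.

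Let $\bar u$ be the result of applying to $u$ four successive running means of length $P=2\pi/n=16.69$ d. For a record of length $T$, it is defined over a span $T'=T-4P$, on which the time origin is centred. The estimator is the normalized slope

$$\hat\chi=\frac{12}{aew\,T'^3}\int_{-T'/2}^{T'/2}t\,\bar u(t)\,dt.\tag{12}$$

Running means preserve linear functions. Hence the LT term returns $\hat\chi=\chi$, and any other secular error gives the bias

$$\delta\chi=\frac{\delta\dot\ell-\delta\dot\varpi}{2w}.\tag{13}$$

For variable rates, Equation (13) holds for their average over the campaign, with the parabolic weight obtained by integrating Equation (12) by parts.

The oscillating parts of $u$ have frequencies $\omega=kn+\Delta$, with $k$ a nonzero integer. "Slow" is taken to mean $|\Delta|\le0.1\,n$, which covers annual and semiannual errors. Each running mean multiplies such a term by

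$$\left|\frac{\sin(\omega P/2)}{\omega P/2}\right|\le\frac{|\Delta|}{|\omega|}\le\frac19.\tag{14}$$

The fitted slope of a unit sinusoid is at most about $12/(|\omega|T'^2)$. For $T\ge5$ yr, a slow error therefore leaks into $\hat\chi$ by no more than $3\times10^{-5}$ per metre of amplitude.

Among the terms omitted from Equation (7), the main one is the parallactic term. It adds at most $(a/2D)\,a\,\delta\lambda$ to Equation (11). This is below 0.2 mm once the first harmonic has been fitted to 10 cm.

Suppose now that one range to the centre of mass of Callisto is obtained every $\tau\ll P$, with independent errors $\sigma$. To better than 1%, the noise in $u$ has mean variance $2\sigma^2$. The running means convolve the weight in Equation (12) with a positive kernel of unit area, which cannot increase its $L^2$ norm. Thus

$$\sigma_\chi\le\frac{\sigma}{aew}\sqrt{\frac{24\,\tau}{T'^3}}=1.17\left(\frac{\sigma}{20\ \mathrm{cm}}\right)\left(\frac{\tau}{1\ \mathrm d}\right)^{1/2}\left(\frac{T'}{1\ \mathrm{yr}}\right)^{-3/2}.\tag{15}$$

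The Fisher information carried by this harmonic is $(aew)^2T^3/(24\sigma^2\tau)$. For $T=5$ yr, Equation (12) is therefore within 6% of the Cramér–Rao limit.

The reference value of 20 cm is the range noise assumed for JUICE by Fayolle et al. (2023), who regard it as conservative. Here it must also include the error in the position of the transponder relative to Callisto. With daily ranges, $\sigma_\chi$ is 0.25, 0.110 and 0.038 for $T=3$, 5 and 10 yr. For $\sigma=5$ cm, two years give 0.12.

## 4. The impact of the Jovian zonal harmonics and spin axis

The leading zonal contributions to the apsidal rate are (e.g., Murray & Dermott 1999)

$$\dot\varpi=\frac32nJ_2\left(\frac Ra\right)^2(1-2I^2)+\frac32nJ_3\left(\frac Ra\right)^3\frac Ie\sin(\varpi-\Omega)-\frac{15}4nJ_4\left(\frac Ra\right)^4.\tag{16}$$

The $J_2$ term amounts to $4.37\times10^{-3}$ yr$^{-1}$. The uncertainty $\sigma_{J_2}=1.7\times10^{-9}$ of Durante et al. (2020), also used in I23, gives

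$$|\delta\chi|=\frac{3n}{4w}\left(\frac Ra\right)^2\sigma_{J_2}=0.080.\tag{17}$$

This bias scales as $a^{-1/2}$, which is a further reason to prefer Callisto. The inclination stays below about 0.013 rad. Errors of $10^{-9}$ in $J_3$ and $2\times10^{-9}$ in $J_4$ then give at most 0.003 and 0.0004.

An error in the spin axis enters through $I^2$. The value of 0.07 arcsec adopted in I23 changes the $J_2$ term by the fraction $4I\,\delta I\le1.8\times10^{-8}$, so that $|\delta\chi|\le0.013$. Its effect on the orientation of the orbital plane is covered in Section 6.

## 5. The impact of the Newtonian $N$-body perturbations

Put $z=e\exp(i\varpi)$, and similarly $z_j$ for the inner moons. Laplace–Lagrange theory (Murray & Dermott 1999) gives

$$\dot z=i(g-2\chi w)z-i\sum_{j=1}^3f_jz_j,\qquad g_j=\frac n4\mu_j\alpha_jb^{(1)}_{3/2}(\alpha_j),\qquad f_j=\frac n4\mu_j\alpha_jb^{(2)}_{3/2}(\alpha_j).\tag{18}$$

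Here $\mu_j=m_j/M$, $\alpha_j=a_j/a$, and the $b$ are Laplace coefficients. The rate $g=1.204\times10^{-2}$ yr$^{-1}$ is the sum of the $g_j$, the zonal rate and the solar rate $1.53\times10^{-3}$ yr$^{-1}$.

As a check, the coupling with Ganymede lowers the proper frequency by $f_3^2(m_4na^2/m_3n_3a_3^2)/(2\pi/182\ \mathrm{yr})=3.8\times10^{-4}$ yr$^{-1}$. The 182 yr is the beat period of the two perijoves (Lari 2018). The result is within 1% of the value $1.17\times10^{-2}$ yr$^{-1}$ of Lainey et al. (2006). This is ample, since Equation (18) serves only to propagate errors.

Equation (18) implies $\dot\varpi=g-2\chi w-\sum_jf_j\,\mathrm{Re}(z_j/z)$. The forced parts of the $z_j$ circulate in 487 d and average out, while the remaining parts satisfy $|z_j|\lesssim0.3\,e$ (Lainey et al. 2006). By Equation (13), the errors in the mass and in the eccentricity vector of moon $j$ give, respectively,

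$$|\delta\chi|\le\frac{g_j+0.3f_j}{2w}\,\frac{|\delta m_j|}{m_j},\qquad |\delta\chi|\le\frac{f_j}{2we}\,|\delta z_j|.\tag{19}$$

Table 1 evaluates them with the JUP365 mass errors used in I23 (Jacobson 2021). The error in $z$ itself contributes only 0.014 per metre of $a|\delta z|$, a quantity which the second harmonic fixes to about 2 cm.

**Table 1.** Secular coefficients, and the biases of Equation (19).

| | Io | Europa | Ganymede |
|---|---|---|---|
| $\alpha_j$ | 0.2241 | 0.3565 | 0.5685 |
| $b^{(1)}_{3/2}$ | 0.741 | 1.381 | 3.567 |
| $b^{(2)}_{3/2}$ | 0.206 | 0.605 | 2.420 |
| $\mu_j$ ($10^{-5}$) | 4.70 | 2.53 | 7.80 |
| $g_j$ ($10^{-4}$ yr$^{-1}$) | 2.68 | 4.28 | 54.4 |
| $f_j$ ($10^{-4}$ yr$^{-1}$) | 0.747 | 1.87 | 36.9 |
| $\sigma_{m_j}/m_j$ ($10^{-7}$) | 2.27 | 5.65 | 2.50 |
| Bias from the mass | 0.010 | 0.043 | 0.26 |
| Bias per metre of $a_j\lvert\delta z_j\rvert$ | 0.0038 | 0.0060 | 0.074 |

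Only the mass of Ganymede is troublesome, and it can be measured from the same ranges. Let $\theta=\lambda-\lambda_3$. In Jacobi coordinates, the part of the disturbing function of Ganymede proportional to $\cos\theta$ is

$$\mathcal R=\frac{Gm_3}{r}\,\beta\!\left(\frac{a_3}r\right)\cos\theta,\qquad \beta(\alpha)=b^{(1)}_{1/2}(\alpha)-\alpha.\tag{20}$$

At $\alpha=\alpha_3$, one has $\beta=0.0873$ and $\alpha\beta'=0.3105$. The forces in Equation (3) are

$$F_x=-n^2a\mu_3(\beta+\alpha\beta')\cos\theta,\qquad F_y=-n^2a\mu_3\beta\sin\theta,\tag{21}$$

and $\dot\theta=-sn$ with $s=n_3/n-1=1.3326$. Substituting $x=a\mu_3X\cos\theta$ and $y=a\mu_3Y\sin\theta$ yields

$$X=\frac{\beta+\alpha\beta'+2\beta/s}{s^2-1}=0.681,\qquad Y=\frac{2sX+\beta}{s^2}=1.072.\tag{22}$$

The displacement towards the Earth is $x\cos\psi-y\sin\psi$. It contains the line

$$\frac{X+Y}2\,a\mu_3\cos(\psi+\theta)=(129\ \mathrm{km})\cos(\psi+\theta),\tag{23}$$

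whose period is 49.6 d. Errors in the longitudes affect only its phase.

Its amplitude is found by multiplying the residuals by $2\cos(\psi+\theta)$, applying four running means of length $3P$, and averaging. The line frequency is close to $n/3$, so the zeros of this filter again reject the slow errors and the orbital harmonics. A slow range error of 1 m leaks by less than 1 mm.

The amplitude error is $\sigma\sqrt{2\tau/(T-12P)}$, that is 7.0 mm for five years and 4.8 mm for ten. Accordingly $\sigma_{m_3}/m_3$ becomes $5.4\times10^{-8}$ and $3.7\times10^{-8}$. The bias falls from 0.26 to **0.056** and **0.039**. Since it arises at a different frequency, this error is uncorrelated with that of Equation (15).

The minor satellites matter as well. An inner one gives $\dot\varpi\simeq\frac34n\mu'(a'/a)^2$. An outer, coplanar one gives $\frac34n\mu'(a/a')^3$, which the inclination and eccentricity of Himalia can raise by about 40% at most. Uncertainties in $Gm$ of 0.009, 0.013 and 0.06 km$^3$ s$^{-2}$ are adopted for Amalthea, Thebe and the Himalia group. They give biases of 0.011, 0.023 and 0.048.

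## 6. The impact of the tides and of the other parameters

The figure of Callisto, of radius $R_C=2410$ km, and the tides on both bodies contribute

$$\frac{\dot\varpi}n=\left(\frac{R_C}a\right)^2\left(\frac32J_2^C-15\,C_{22}^C\right)+\frac{21}2\frac{k_2^C}{\mu_4}\left(\frac{R_C}a\right)^5+\frac{27}4k_2\,\mu_4\left(\frac Ra\right)^5,\tag{24}$$

with $\mu_4=5.67\times10^{-5}$. The first term is that of a synchronous satellite with negligible physical libration (Borderies & Yoder 1990).

The classical tidal coefficient is $15/2$ (Sterne 1939). It is modified here because the measured gravity coefficients already include the permanent bulges. For Callisto the bulge has $J_2^C=2C_{22}^C=k_2^C(R_C/a)^3/(2\mu_4)$, which accounts for $-3$ of the $15/2$. For Jupiter it has $J_2=k_2\mu_4(R/a)^3/2$, which accounts for $3/4$.

Dividing by $2w/n=4.59\times10^{-11}$ gives

$$-\delta\chi=5.4\times10^4\,\delta J_2^C-5.4\times10^5\,\delta C_{22}^C+13.9\,\delta k_2^C+0.66\,\delta k_2.\tag{25}$$

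Thus the Love number of Callisto, which was not considered in I23, must be measured to a few parts in a thousand in absolute value. This calls for an orbiter.

Four smaller effects remain.

1. At fixed $n$ and $Gm_j$, the $J_2$ rate scales as $M^{-2/3}$ and the satellite terms as $M^{-1}$. Hence $|\delta\chi|\le1.6\times10^6\,|\delta M|/M$. An error of $10^{-8}$ gives 0.016. It corresponds to 6 m in $a$, which is the amplitude of the first harmonic.

2. A tilt $\epsilon$ of the orbital plane changes $\ell$ by at most $0.07\epsilon$. A function bounded by $\Phi$ has a fitted slope of at most $3\Phi/T'$. So $a\epsilon=3$ m gives $|\delta\chi|\le0.011$ for $T\ge5$ yr. Such a tilt changes the first harmonic by about 10 cm, well above its noise.

3. An along-track drift of Jupiter of 50 m yr$^{-1}$ gives 0.010 through $\delta\dot\ell$. It corresponds to an error of about 60 m in the semimajor axis of the planet.

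4. The Schwarzschild and de Sitter precessions are 49 and 0.24 times the LT one, and must be modelled. A relative error of $10^{-4}$ in them gives 0.005.

## 7. Discussion and conclusions

Table 2 collects the results. Entries marked "required" are conditions on the experiment, and it is not proved here that they will be met. Those on the inner moons would rest on the JUICE and Europa Clipper ephemerides (Fayolle et al. 2023; Magnanini et al. 2024). Each entry scales linearly with its input.

**Table 2.** Error budget for $\chi$ with one 20 cm range per day. Independent contributions are added in quadrature.

| Source | Input | 5 yr | 10 yr |
|---|---|---|---|
| Range noise | Equation (15) | 0.110 | 0.038 |
| Mass of Ganymede | same data | 0.056 | 0.039 |
| Masses of Io and Europa | as in I23 | 0.044 | 0.044 |
| Zonal harmonics | as in I23 | 0.080 | 0.080 |
| Spin axis | as in I23 | 0.013 | 0.013 |
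| Minor satellites | adopted in Section 5 | 0.054 | 0.054 |
| $a_j\lvert\delta z_j\rvert$, $j=1,2,3$ | required: 10, 5, 0.5 m | 0.061 | 0.061 |
| $J_2^C$, $C_{22}^C$, $k_2^C$ | required: $2\times10^{-7}$, $2\times10^{-8}$, 0.002 | 0.032 | 0.032 |
| $k_2$ of Jupiter | required: 0.05 | 0.033 | 0.033 |
| Items 1–4 of Section 6 | required, as listed | 0.022 | 0.022 |
| **Total** | | **0.18** | **0.14** |

For comparison, the bias-to-signal ratios of I23 must be multiplied by $0.5\times6.9/4.5=0.77$, because they come from runs at $\pm\sigma$ and from a larger spin. For the zonals and the masses they become 0.31 and 0.31 in the case of Io, and 0.15 and 3.1 in the case of Callisto. With the same external inputs, the present figures are 0.08 and 0.07. They also refer to a signal which survives the fit, so better Galilean masses are no longer a precondition for the test.

The analysis has limits. It assumes regular sampling and white noise, and it is no substitute for a covariance study of a specific mission. A coherent tracking error at the 8.3-day period whose amplitude drifted by 0.44 mm yr$^{-1}$ would bias $\chi$ by 1%. A change of $10^{-9}$ in $J_2$ since the Juno epoch would bias it by 5%. Finally, the quantity measured is the product $\chi S$, so the experiment either tests gravitomagnetism, given an interior model, or determines the spin of Jupiter.

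A Callisto orbiter is planned for Tianwen-4 (Sun et al. 2024), although its lifetime and ranging accuracy may fall short of those assumed here. Continuous tracking is not essential. Two campaigns of $N'$ usable points each, separated by $\Delta t$, give a statistical error $2\sigma/(aew\,\Delta t\sqrt{N'})$. This is 0.08 for two six-month campaigns ten years apart, so even a short first mission would provide a useful reference epoch.

In conclusion, astrometry of the Galilean moons at the 10 mas level cannot reveal the LT effect. Under the conditions of Table 2, five years of ranging to Callisto would measure it with about the accuracy that Gravity Probe B reached for the Earth.

## References

Bingham C., Godfrey M. D., Tukey J. W., 1967, IEEE Trans. Audio Electroacoust., 15, 56

Borderies N., Yoder C. F., 1990, Astron. Astrophys., 233, 235

Ciufolini I. et al., 2016, Eur. Phys. J. C, 76, 120

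Dirkx D., Lainey V., Gurvits L. I., Visser P. N. A. M., 2016, Planet. Space Sci., 134, 82

Durante D. et al., 2020, Geophys. Res. Lett., 47, e86572

Durante D. et al., 2024, Astrophys. J., 971, 145

Everitt C. W. F. et al., 2011, Phys. Rev. Lett., 106, 221101

Fayolle M., Magnanini A., Lainey V., Dirkx D., Zannoni M., Tortora P., 2023, arXiv:2307.15966

Helled R., Anderson J. D., Schubert G., Stevenson D. J., 2011, Icarus, 216, 440

Iorio L., 2010, New Astron., 15, 554

Iorio L., 2023, arXiv:2304.02289 (I23)

Iorio L., Lainey V., 2005, arXiv:gr-qc/0508112

Jacobson R. A., 2021, satellite ephemeris JUP365, https://ssd.jpl.nasa.gov/sats/phys_par/

Lainey V., Duriez L., Vienne A., 2006, Astron. Astrophys., 456, 783

Lari G., 2018, arXiv:1802.07878

Lense J., Thirring H., 1918, Phys. Z., 19, 156

Magnanini A. et al., 2024, Astron. Astrophys., 687, A132

Militzer B., Hubbard W. B., 2023, Planet. Sci. J., 4, 95

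Murray C. D., Dermott S. F., 1999, Solar System Dynamics. Cambridge University Press, Cambridge

Park R. S. et al., 2017, Astron. J., 153, 121

Sterne T. E., 1939, Mon. Not. Roy. Astron. Soc., 99, 451

Sun S. et al., 2024, Assessment of Callisto Gravity-field Determination Using the Inter-satellite Range-rate Link, Astron. J.
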